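# The Shot Cost of Quantum Gaussian Process Regression for Bayesian Optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Gaussian process with a quantum kernel has to be built from finitely many measurements. We ask how many are needed to recover the posterior variance to relative error $\varepsilon$, and the posterior mean to $\varepsilon$ standard deviations, from $n$ training points with noise variance $\sigma^2$. With the usual pairwise overlap tests the worst-case cost is $\Theta(n^3/\sigma^4\varepsilon^2)$. The lower bound holds for every adaptive shot allocation and every regularization, even at polylogarithmic kernel rank. We overcome it by measuring the Gram matrix as the state of a small index register. For small $\varepsilon$ this takes $O(n^2/\sigma^2\varepsilon^2)$ shots, which is optimal for circuits with a bounded number of calls to the feature map. For kernels of low numerical rank, a sparse variant keeps the gain when gates are counted. In Bayesian optimization with $M$ candidates and $T$ evaluations, it attains the exact-kernel regret bound with $\tilde O(MT)$ shots on a class of problems where overlap tests need $\tilde\Omega(MT^2)$. All results are analytical and concern shot noise only.

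---

Quantum kernel methods use a quantum computer to compare data points and leave the rest of the learning problem to a classical computer [1]. In a Gaussian process (GP), the measured kernel determines the uncertainty as well as the prediction. The posterior variance is a small difference of two numbers of order one, so it is easily lost to measurement noise [2].

Rapp and Roth [3] estimated a fidelity kernel entry by entry and removed the negative eigenvalues of the Gram matrix. In their experiments the resulting quantum Gaussian process (QGP) kept a usable variance, and quantum Bayesian optimization (QBO) with this surrogate performed as well as a classical baseline. They gave no error bound, shot count or regret guarantee.

Later work has refined the entrywise approach. Xu et al. showed that projecting the joint train–test matrix restores a valid posterior covariance [4], and developed adaptive shot allocation for GPs [5]. Perturbation bounds for the posterior mean appear in [5, 6]. Do and Nguyen analyzed adaptive low-rank acquisition from overlap tests [7]. Shot bounds are also known for training support vector machines [8], and the optimal query cost of evaluating a kernel model with *given* coefficients was found in [9]. For optimization, Ref. [10] studies the effect of kernel expressivity, while Ref. [11] assumes quantum access to the objective itself. To our knowledge, the optimal measurement cost of a QGP posterior has not been determined.

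Here we determine this cost for overlap tests, which covers the methods of [3–5, 7], and then give a method whose scaling no such scheme can match. Table 1 summarizes the regression results. None of the shot counts depends on the number of qubits.

| Measurement | Shots that suffice | Shots needed in the worst case | Encoding circuits per shot |
|---|---|---|---|
| Overlap tests | $O(n^3/\sigma^4\varepsilon^2)$ | $\Omega(n^3/\sigma^4\varepsilon^2)$ | 2 |
| Index register, all points | $O(n^2/\sigma^2\varepsilon^2)+\tilde O(n^2d/\sigma^2\varepsilon)$ | $\Omega(n^2/\sigma^2\varepsilon^2)$ | $O(n)$ |
| Index register, landmarks | $\tilde O(n^2r^3/\sigma^2\varepsilon^2)$ | $\Omega(n^2/\sigma^2\varepsilon^2)$ | $O(r)$ |

*Table 1. The quantities $d$ and $r$ are effective ranks, defined in Eqs. (7) and (10). Both are polylogarithmic on the instances used for the lower bounds. A tilde hides logarithmic factors.*

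Several ingredients are known. The Gram matrix appears as a reduced state in Rebentrost, Mohseni and Lloyd [12]. Adaptive tomography gains a square on small eigenvalues [13], and our repeated projection onto them follows Chen et al. [14] and Flammia and O'Donnell [15]; see [16] for another relative-error guarantee. The landmark rule is a noisy version of the dependence test of Engel, Mannor and Meir [17]. The optimization loop follows Li and Scarlett [18]. Our contributions are the lower bounds, the posterior estimators that attain them, and the separation for QBO.

Section 1 sets up the problem and the measurements. Section 2 gives the results for regression and then for optimization, and Sec. 3 discusses their limits. The longer proofs are in the appendices.

## 1 Quantum Gaussian Process Regression

A circuit $U(x)$ on $q$ qubits defines the state $\phi(x)=U(x)|0\rangle$ and the kernel $k(x,x')=|\langle\phi(x)|\phi(x')\rangle|^2$. The unit vectors $\psi(x)=\phi(x)\otimes\overline{\phi(x)}$ satisfy $k(x,x')=\langle\psi(x)|\psi(x')\rangle$.

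Take training points $x_1,\dots,x_n$ with Gram matrix $K$, a test point $x_*$, and a noise level $0<\sigma\le1$. Put $A=K+\sigma^2I$ and $(k_*)_i=k(x_i,x_*)$. Given labels $y$, the posterior mean and variance at $x_*$ are

$$
\mu=\alpha^Ty,\qquad v=k(x_*,x_*)-k_*^T\alpha,\qquad\text{where }\alpha=A^{-1}k_*. \tag{1}
$$

Write $\|w\|_A^2=w^TAw$ and $\Psi a=\sum_ia_i\psi(x_i)$. Completing the square gives, for real $a$,

$$
Q(a):=\|\psi(x_*)-\Psi a\|^2+\sigma^2\|a\|^2=v+\|a-\alpha\|_A^2. \tag{2}
$$

By Cauchy–Schwarz, $1\le\|\psi(x_*)-\Psi\alpha\|+\sqrt n\|\alpha\|\le\sqrt{(1+n/\sigma^2)v}$. Hence

$$
v\ge\sigma^2/(2n). \tag{3}
$$

The variance can be of this order, so errors should be measured relative to it. We call a procedure **$\varepsilon$-accurate**, for $0<\varepsilon\le 1$, if its output satisfies

$$
|\hat\mu-\mu|\le\varepsilon\sqrt v,\qquad|\hat v-v|\le\varepsilon v \tag{4}
$$

with probability at least $0.9$. The probability is over the measurements and over labels drawn from the GP model, $y\sim\mathcal N(0,A)$. The procedure may use $y$ and all earlier outcomes to choose its next measurement.

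The following lemma identifies a kind of kernel error that the posterior tolerates.

**Lemma 1.** *Let $J$ be the Gram matrix of $(x_1,\dots,x_n,x_*)$ and let $\eta\le1/2$. Suppose that a symmetric $\hat J$ satisfies, for all $z=(w,w_*)\in\mathbb R^n\times\mathbb R$,*

$$
|z^T(\hat J-J)z|\le\eta\left(z^TJz+\sigma^2\|w\|^2+\sigma^2w_*^2/n\right). \tag{5}
$$

*Compute $\hat A,\hat\alpha,\hat v$ as in Eq. (1), taking every kernel value, including the diagonal, from $\hat J$. Then*

$$
(1-\eta)A\preceq\hat A\preceq(1+\eta)A,\qquad\|\hat\alpha-\alpha\|_A\le4\eta\sqrt v,\qquad|\hat v-v|\le6\eta v. \tag{6}
$$

*Proof.* The first claim is the case $w_*=0$. Let $\|z\|_H^2$ denote the bracket in Eq. (5). Since $\hat J-J$ is symmetric, $|z'^T(\hat J-J)z|\le\eta\|z'\|_H\|z\|_H$ for all $z,z'$.

Take $z=(-\alpha,1)$, for which $\|z\|_H^2=v+\sigma^2/n\le3v$. Take $z'=(w,0)$ with $w=\hat\alpha-\alpha$. Then $z'^T(\hat J-J)z=w^T(\hat k_*-\hat A\alpha)=\|w\|_{\hat A}^2$, so

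$$
\tfrac12\|w\|_A^2\le\|w\|_{\hat A}^2\le\eta\sqrt{3v}\,\|w\|_A .
$$

This gives the second claim, and also $\|w\|_{\hat A}^2\le6\eta^2v\le3\eta v$. Completing the square for $\hat J$ gives $\hat v=v+z^T(\hat J-J)z-\|w\|_{\hat A}^2$, which proves the third. ∎

### 1.1 Quantum kernels

We treat the feature map as a black box, so a procedure learns about it only by running circuits. An **overlap test** selects two points and returns one Bernoulli sample with mean $k(x,x')$. This is the inversion test used in [3]. The output bit of a SWAP test can be simulated from it.

More generally, a *call* is one use of $\sum_i|i\rangle\langle i|\otimes U(x_i)$, or of its inverse, transpose or complex conjugate, possibly controlled. A **$D$-call shot** runs a circuit with at most $D$ calls and arbitrary other gates, and then measures it. Only classical information passes between shots. An overlap test is a two-call shot.

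We use a different two-call shot. For a list of $m$ points with Gram matrix $K$, prepare

$$
\frac1{\sqrt m}\sum_{i=1}^m|i\rangle\otimes U(x_i)|0\rangle\otimes\overline{U(x_i)}|0\rangle .
$$

The first register has the reduced state $K/m$. An **index shot** measures only this register. The circuit $\overline U$ is obtained by conjugating each gate of $U$. A direct compilation uses $2q+O(\log m)$ qubits, $2m$ controlled encoding circuits and $\mathrm{poly}(m)$ further gates.

In an index shot, a small eigenvalue of $K$ is the probability of a rare outcome, and rare outcomes have small sampling variance. To use this, we measure the small-eigenvalue subspace again instead of truncating it. If $\kappa_i$ are the eigenvalues of $K$, the cost is governed by

$$
d(K,\lambda)=\sum_i\min\{1,\kappa_i/\lambda\}, \tag{7}
$$

which lies between $1$ and $\operatorname{rank}K$ for $\lambda\le1$.

**Lemma 2.** *Let $\eta,\lambda\in(0,1]$ and $\delta\in(0,1/2]$, and put $L=\lceil\log_2(m/\lambda)\rceil$. Let $d\ge d(K,\lambda)$ be given; $d=m$ is always allowed. From*

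$$
O\!\left(\frac{m^2d}{\lambda\eta^2}(L+1)^2\log\frac{m(L+1)}\delta\right)
$$

*index shots one obtains a real $\hat K\succeq0$ such that, with probability at least $1-\delta$,*

$$
|w^T(\hat K-K)w|\le\eta\,(w^TKw+\lambda\|w\|^2)\quad\text{for all }w\in\mathbb R^m. \tag{8}
$$

The estimator starts from $\Pi_0=I$ and uses the thresholds $t_j=2^{L-j}\lambda$. For $j=0,\dots,L$ it proceeds as follows.

1. Project the index register with $\Pi_j$, and estimate $\Pi_jK\Pi_j$ from random Clifford measurements. Call the estimate $Y_j$.
2. If $j<L$, let $\Pi_{j+1}$ project onto the eigenvectors of $Y_j$ in the range of $\Pi_j$ whose eigenvalues are at most $t_j/2$.
3. If $j=L$, put $\Pi_{L+1}=0$ and set the negative eigenvalues of $Y_L$ to zero.

The output is $\hat K=\sum_jP_jY_jP_j$, where $P_j=\Pi_j-\Pi_{j+1}$. Appendix A specifies step 1 and proves the lemma.

### 1.2 Quantum Bayesian Optimization

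We minimize $f$ over a set $\mathcal X$ of $M$ candidates. We assume $f(x)=\langle\phi(x)|O|\phi(x)\rangle$ for an unknown Hermitian $O$ with $\|O\|_F\le B$. This says that $f$ has norm at most $B$ in the reproducing kernel Hilbert space of $k$. Each evaluation adds independent $\mathcal N(0,\sigma^2)$ noise. The regret after $T$ evaluations and the maximal information gain [19] are

$$
R_T=\sum_{t=1}^T\big(f(x_t)-\min f\big),\qquad\gamma_T=\max_{x_1,\dots,x_T\in\mathcal X}\tfrac12\ln\det(I+K/\sigma^2).
$$

Given an estimated kernel, we run batched elimination [18] with batch lengths $1,2,4,\dots$, stopping after $T$ evaluations. Initially all candidates are active. Each batch uses only its own data and selects its points one at a time by maximizing $\hat v$ over the active set. After the batch, $x$ stays active if

$$
\hat\mu(x)-b_T\sqrt{\hat v(x)}\le\min_{x'\text{ active}}\Big[\hat\mu(x')+b_T\sqrt{\hat v(x')}\Big],\qquad b_T=2B+2\sqrt{2\ln(4MT/\delta)}. \tag{9}
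$$

## 2 Results

We first compare the two kinds of measurement on regression. We then carry the comparison over to optimization.

### 2.1 Quantum Gaussian Process Regression

**Theorem 1 (overlap tests).**

*(a) There is a procedure that uses $O(n^3/\sigma^4\varepsilon^2)$ overlap tests and is $\varepsilon$-accurate for every feature map.*

*(b) There are absolute constants $c,\varepsilon_0,n_0>0$ with the following property. For $n\ge n_0$, $\varepsilon\le\varepsilon_0$ and $\sigma\le1$, there is a family of feature maps of kernel rank $O(\log^2n)$ on which every $\varepsilon$-accurate procedure based on overlap tests needs at least $c\,n^3/\sigma^4\varepsilon^2$ of them.*

*Proof.* Part (b) is proved in Appendix B. For (a), put $\eta=\varepsilon/50$. Spend $Cn/\sigma^4\eta^2$ tests on each training pair and $Cn^2/\sigma^4\eta^2$ on each entry of $k_*$. The diagonal is known.

A symmetric $n\times n$ matrix with independent centered entries of sub-Gaussian norm at most $\varsigma$ has norm $O(\varsigma(\sqrt n+t))$ with probability at least $1-4e^{-t^2}$ [20, Cor. 4.4.8]. A centered mean of $N$ bits has $\varsigma=O(N^{-1/2})$. We apply this to $\hat K-K$, and Markov's inequality to $\|\hat k_*-k_*\|^2$. For large $C$, with probability at least $0.95$,

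$$
\|\hat K-K\|\le\eta\sigma^2,\qquad\|\hat k_*-k_*\|\le\eta\sigma^2/\sqrt n .
$$

These bounds imply Eq. (5) with $2\eta$ in place of $\eta$, so $|\hat v-v|\le12\eta v$. The shots are independent of $y$. Given the shots, $\hat\mu-\mu=(\hat\alpha-\alpha)^Ty$ is therefore centered with standard deviation $\|\hat\alpha-\alpha\|_A\le8\eta\sqrt v$. Chebyshev's inequality gives Eq. (4). ∎

Thus adaptive allocation, low-rank acquisition and regularization can improve the worst case only by a constant factor. Changing the measurement improves the exponents.

**Theorem 2 (index shots).**

*(a) Given $d\ge d(K,\sigma^2)$, there is an $\varepsilon$-accurate procedure whose number of index shots is*

$$
O\!\left(\frac{n^2}{\sigma^2\varepsilon^2}\Big[1+\varepsilon\,d\log^3(2n/\sigma)\Big]\right).
$$

*(b) On the family of Theorem 1(b), every $\varepsilon$-accurate procedure based on $D$-call shots needs at least $c\,n^2/D^2\sigma^2\varepsilon^2$ of them.*

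The optimal two-call cost is therefore $\Theta(n^2/\sigma^2\varepsilon^2)$ once $\varepsilon\le\varepsilon_0$ and $\varepsilon d\log^3(2n/\sigma)\le1$, for kernel classes large enough to contain that family. This is a factor $n/\sigma^2$ below the optimal cost with overlap tests.

*Proof.* Part (b) is proved in Appendix B. For (a), we compute a rough posterior and then apply a standard residual correction, which squares its error.

*Rough posterior.* Let $K'$ be the Gram matrix of the list consisting of $x_1,\dots,x_n$ and $n$ copies of $x_*$. The copies add a rank-one term to $\Psi\Psi^\dagger$, so $d(K',\sigma^2)\le d+1$ by interlacing. Apply Lemma 2 to $K'$ with $\lambda=\sigma^2$, $\eta^2=\varepsilon/200$ and $\delta=0.01$. This accounts for the second term of the cost.

Restrict the estimated quadratic form to vectors $(w,w_*/n,\dots,w_*/n)$. Then Eq. (8) becomes Eq. (5), and we obtain $\hat A$ and $\hat\alpha$ that satisfy Eq. (6) and are independent of $y$. We condition on such an outcome.

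*Correction.* Put $\hat\beta=\hat A^{-1}y$ and define

$$
\mu'=\hat\alpha^Ty+\hat\beta^T(k_*-A\hat\alpha),\qquad v'=Q(\hat\alpha).
$$

By Eq. (2), $0\le v'-v\le16\eta^2v=0.08\,\varepsilon v$. Moreover,

$$
\mu'-\mu=y^T(I-\hat A^{-1}A)(\hat\alpha-\alpha).
$$

Since $\|I-A^{1/2}\hat A^{-1}A^{1/2}\|\le2\eta$, this centered variable has standard deviation at most $8\eta^2\sqrt v=0.04\,\varepsilon\sqrt v$.

*Measuring the correction.* Define $w=(-\hat\alpha,1/n,\dots,1/n)$ and $u=(\hat\beta,0)$ in $\mathbb R^{2n}$. Then

$$
\mu'=\hat\alpha^Ty-\sigma^2\hat\beta^T\hat\alpha+u^TK'w,\qquad v'=\sigma^2\|\hat\alpha\|^2+w^TK'w .
$$

Only the last term of each expression is unknown. Measure the observable $n(uw^T+wu^T)$ in the state $K'/(2n)$. The outcome has mean $u^TK'w$ and second moment

$$
\frac n2\big\|K'^{1/2}(uw^T+wu^T)\big\|_F^2\le n\big(\|u\|^2\,w^TK'w+\|w\|^2\,u^TK'u\big).
$$

From $v'\le2v$ and Eq. (3) we get $w^TK'w\le2v$ and $\|w\|^2\le4v/\sigma^2$. The second moment is thus at most $(4nv/\sigma^2)\|\hat\beta\|_A^2$. Also $\|\hat\beta\|_A^2\le4y^TA^{-1}y$, whose mean is $4n$. Averaged over $y$, the second moment is at most $16n^2v/\sigma^2$.

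The same measurement with $u=w$ estimates $w^TK'w$, with second moment at most $16nv^2/\sigma^2$. Average $\lceil6400\,n^2/\sigma^2\varepsilon^2\rceil$ shots of each observable. By Chebyshev's inequality, the sampling errors exceed $\varepsilon\sqrt v/2$ and $\varepsilon v/2$ with probability at most $0.01$ each. The event $|\mu'-\mu|>\varepsilon\sqrt v/2$ also has probability at most $0.01$. Hence Eq. (4) fails with probability at most $0.04$. ∎

A superposition over all points can cost $O(n)$ encoding circuits per shot. The next result removes this overhead. It also handles all training sets and test points at once, as optimization requires.

**Theorem 3 (landmarks).** *Let $\mathcal X$ consist of $M$ points with Gram matrix $K_{\mathcal X}$. For $T\ge1$ and $\eta,\delta\in(0,1/2]$, put*

$$
\lambda_0=\frac{\eta^2\sigma^2}{160\,T},\qquad r=\log_2\det(I+K_{\mathcal X}/\lambda_0). \tag{10}
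$$

*There is a procedure, needing neither labels nor the value of $r$, for which the following holds with probability at least $1-\delta$. It uses $\tilde O(MTr^3/\sigma^2\eta^2)$ index shots, each on at most $r+1$ points. It returns a positive semidefinite kernel $\hat k$ on $\mathcal X$ that satisfies Eqs. (5) and (6) for every list of $1\le n\le T$ training points from $\mathcal X$, repetitions allowed, and every $x_*\in\mathcal X$.*

*Proof.* *Selection.* We pass through $\mathcal X$ once and maintain a landmark set $Z$, initially empty. Write $K_Z$ and $\Psi_Z$ for its Gram matrix and feature matrix. At a point $x$, apply Lemma 2 to $Z\cup\{x\}$ with accuracy $1/2$, $\lambda=\lambda_0$ and $d=|Z|+1$. This gives a quadratic function $\hat F$ with $F/2\le\hat F\le3F/2$, where

$$
F(a)=\|\psi(x)-\Psi_Za\|^2+\lambda_0\|a\|^2+\lambda_0 .
$$

If $\min\hat F\le3\lambda_0$, let $a_x$ be the minimizer, so that $F(a_x)\le6\lambda_0$. Otherwise add $x$ to $Z$ and let $a_x$ be its coordinate vector. We pad these vectors with zeros as $Z$ grows. In both cases

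$$
\|\psi(x)-\Psi_Za_x\|^2\le5\lambda_0,\qquad\|a_x\|^2\le5. \tag{11}
$$

Whenever a landmark is added, $\min F>2\lambda_0$. This minimum is the Schur complement of $K_Z+\lambda_0I$ in $K_{Z\cup\{x\}}+\lambda_0I$. Each addition therefore at least doubles $\det(I+K_Z/\lambda_0)$. By interlacing this determinant never exceeds $2^r$, so $|Z|\le r$.

*The kernel.* Apply Lemma 2 to the final set $Z$ with accuracy $\eta'=\eta/4$ and $\lambda=\lambda_1:=\sigma^2/(10T)$. Note that $\lambda_0=\eta'^2\lambda_1$. Define

$$
\hat k(x,x')=a_x^T\hat K_Za_{x'} .
$$

We give each of the $M+1$ applications of Lemma 2 failure probability $\delta/(M+1)$. Each costs $\tilde O(r^3/\lambda_0)$ shots, which gives the stated total.

*Accuracy.* Fix training points, a test point and $z=(w,w_*)$. Put

$$
g=z^TJz,\qquad h=\sigma^2\|w\|^2+\sigma^2w_*^2/n,\qquad a=\sum_iw_ia_{x_i}+w_*a_{x_*}.
$$

We have $\|z\|_1^2\le2n\|w\|^2+2w_*^2\le2Th/\sigma^2$. Equation (11) and the triangle inequality then give

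$$
\lambda_1\|a\|^2\le h,\qquad\big|\,\|\Psi_Za\|-\sqrt g\,\big|\le\eta'\sqrt h .
$$

It follows that $|a^TK_Za-g|\le2\eta'(g+h)$. By Eq. (8),

$$
|a^T(\hat K_Z-K_Z)a|\le\eta'(a^TK_Za+h)\le2\eta'(g+h).
$$

Since $z^T\hat Jz=a^T\hat K_Za$, the sum of these two bounds is Eq. (5). Lemma 1 gives Eq. (6). ∎

For regression, take $M=n+1$, $T=n$, $\eta=\varepsilon/25$ and $\delta=0.05$. As in the proof of Theorem 1(a), the result is $\varepsilon$-accurate. It uses $\tilde O(n^2r^4/\sigma^2\varepsilon^2)$ controlled encoding circuits in total.

We always have $r\le\operatorname{rank}(K_{\mathcal X})\log_2(1+M/\lambda_0)$. On the family of Theorem 1(b), the gain of $n/\sigma^2$ thus holds for total gate counts too, up to logarithms. Appendix C shows that for rotation encodings with a fixed input dimension, $r$ is polynomial in the circuit size and polylogarithmic in the other parameters.

### 2.2 Quantum Bayesian Optimization

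**Theorem 4.**

*(a) Estimate the kernel by Theorem 3 with $\eta=1/12$ and failure probability $\delta/2$, and run the algorithm of Sec. 1.2. With probability at least $1-\delta$, this uses $\tilde O(MTr^3/\sigma^2)$ index shots and achieves*

$$
R_T=O\big(b_T\,\sigma\sqrt{T\gamma_T}+B\gamma_T\big). \tag{12}
$$

*(b) Let $M\ge2$. For every algorithm that uses at most $S$ overlap tests, interleaved in any way with its evaluations, there is an instance with $B=1$ and kernel rank $O(\log^2M)$ on which*

$$
\mathbb E R_T\ge\tfrac1{32}\min\big\{T,\ \sigma\sqrt{MT},\ T(M/S)^{1/4}\big\}. \tag{13}
$$

*Proof.* Part (b) is proved in Appendix B. For (a), we condition on the success of Theorem 3. Equations (2) and (6) give $v/2\le\hat v\le3v/2$ and $Q(\hat\alpha)\le2v\le4\hat v$ for all training sets and candidates. For the empty training set, the variance comparison follows from Eq. (5) with $w=0$.

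*Confidence intervals.* The points of a batch do not depend on the noise vector $\xi$ of that batch. As in the exact-kernel argument of [21],

$$
|\hat\mu(x)-f(x)|\le B\|\psi(x)-\Psi\hat\alpha\|+|\hat\alpha^T\xi| .
$$

The first term is at most $B\sqrt{Q(\hat\alpha)}$. The variable $\hat\alpha^T\xi$ is centered Gaussian with variance $\sigma^2\|\hat\alpha\|^2\le Q(\hat\alpha)$. A union bound over candidates and batches shows that, with probability at least $1-\delta/2$, we have $|\hat\mu-f|\le b_T\sqrt{\hat v}$ at the end of every batch. By Eq. (9), no minimizer is then eliminated. Every survivor has $f(x)-\min f\le4b_T\max\sqrt{\hat v}$, where the maximum is over the set active during the batch.

*Decay of the variance.* Consider a batch of length $n$, and let $v_t$ be the exact variance after its first $t$ points. For every active $x$ and $t\le n$,

$$
v_n(x)\le v_{t-1}(x)\le2\hat v_{t-1}(x)\le2\hat v_{t-1}(x_t)\le3v_{t-1}(x_t).
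$$

Expanding the determinant by Schur complements gives $\sum_t\ln(1+v_{t-1}(x_t)/\sigma^2)\le2\gamma_T$. Hence $n\ln(1+v_n(x)/3\sigma^2)\le2\gamma_T$. For $n\ge2\gamma_T$ this implies $v_n(x)\le12\sigma^2\gamma_T/n$, so the next batch incurs regret $O(b_T\sigma\sqrt{n\gamma_T})$.

These contributions sum geometrically to the first term of Eq. (12). The remaining initial batches contain $O(\gamma_T)$ evaluations, each with regret at most $2B$. ∎

Equation (12) is the $\tilde O(\sqrt{T\gamma_T})$ rate known for an exact kernel [18]. To compare the two parts, fix $\sigma$ and let $M$ be any fixed positive power of $T$. On the instances of part (b), both $r$ and $\gamma_T$ are polylogarithmic. Index shots then give regret $\tilde O(\sqrt T)$ from $\tilde O(MT)$ shots and encoding circuits. With that budget, every overlap-test algorithm has worst-case regret $\tilde\Omega(T^{3/4})$. To reach $\tilde O(\sqrt T)$ it needs $\tilde\Omega(MT^2)$ shots.

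## 3 Discussion

Rapp and Roth observed that a measured quantum kernel can give a usable variance and competitive optimization. Theorem 3 provides an estimator for which the variance is preserved to a prescribed relative error, simultaneously for all training sets. Theorem 4 adds the exact-kernel regret rate. The lower bounds show that no allocation or post-processing of overlap tests gives the guarantees (4) or (12) at the same worst-case cost.

The gain has a hardware price. Index shots need two data registers, controlled encodings and the conjugate circuit, so they do not apply to unknown input states. We assumed noiseless gates, and gate errors could mask the rare outcomes on which Lemma 2 relies. The constants are not optimized. We report no experiments and claim no advantage at the small problem sizes of [3].

Some questions remain open. For fixed $\varepsilon$ and large effective rank, the bounds of Theorem 2 differ by a factor of order $d$ up to logarithms, and the power of $r$ in Theorem 3 may not be optimal. The regression lower bounds come from the posterior mean, so the variance alone may be cheaper. The cubic bound concerns one-bit overlap tests; randomized measurements are covered only by Theorem 2(b), which also leaves room for deep coherent circuits. Finally, the regret bound is for elimination on a finite candidate set. We have not analyzed the expected-improvement rule used in [3].

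## Appendix A: Estimating the Gram matrix

We prove Lemma 2.

*One round.* Pad the index register to a dimension $m'<2m$ that is a power of two. Given a real projector $\Pi$, measure $\{\Pi,I-\Pi\}$. If the outcome is $I-\Pi$, record $X=0$. Otherwise measure in a uniformly random Clifford basis, obtain a basis vector $u$, and record

$$
X=m\big[(m'+1)uu^\dagger-I\big].
$$

This is a rescaled linear-inversion estimator [22]. Put $\nu=\operatorname{tr}\Pi K\Pi$. The projection succeeds with probability $\nu/m$. Since the Clifford group is a 2-design, the mean of $uu^\dagger$ given success is $(\Pi K\Pi/\nu+I)/(m'+1)$. Therefore $\mathbb EX=\Pi K\Pi$, $\|X-\mathbb EX\|\le3m^2$, and

$$
\mathbb EX^2=m\big[(m'-1)(\Pi K\Pi+\nu I)+\nu I\big]\preceq4m^2\nu I .
$$

Average $N$ records, take the real part and compress it by $\Pi$ to obtain $Y$. The last two operations do not increase the error. The matrix Bernstein inequality [23] gives

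$$
\Pr\big(\|Y-\Pi K\Pi\|\ge\epsilon\big)\le4m\exp\left(-\frac{N\epsilon^2}{8m^2\nu+2m^2\epsilon}\right). \tag{14}
$$

*Number of shots.* Put $\eta'=\eta/(4\sqrt{L+1})$ and $\epsilon_j=\eta'\sqrt{\lambda t_j}\le t_j/2$. Call round $j$ successful if step 1 has error at most $\epsilon_j$.

If all earlier rounds succeed, then $\|\Pi_jK\Pi_j\|\le2t_j$. For $j=0$ this follows from $\|K\|\le m\le t_0$. For later rounds it follows from

$$
\|\Pi_{j+1}K\Pi_{j+1}\|\le t_j/2+\epsilon_j\le2t_{j+1}.
$$

By interlacing, the trace in round $j$ then satisfies $\nu\le\sum_i\min\{\kappa_i,2t_j\}\le2t_jd$. The fraction in Eq. (14) is thus at least $N\eta'^2\lambda/(18m^2d)$. With

$$
N=\left\lceil\frac{18m^2d}{\eta'^2\lambda}\ln\frac{4m(L+1)}\delta\right\rceil
$$

shots per round, all $L+1$ rounds succeed with probability at least $1-\delta$. The total is as stated.

*Error.* Put $E_j=Y_j-\Pi_jK\Pi_j$. Then $\|E_j\|\le\epsilon_j$ for $j<L$, and $\|E_L\|\le2\epsilon_L$ after the final truncation. Since $Y_j$ commutes with $\Pi_{j+1}$, we have $P_jY_jP_j=Y_j-\Pi_{j+1}Y_j\Pi_{j+1}$. Telescoping $K$ in the same way gives

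$$
\hat K-K=\sum_{j<L}\big(P_jE_j+\Pi_{j+1}E_jP_j\big)+P_LE_L .
$$

Hence

$$
|w^T(\hat K-K)w|\le2\|w\|\sum_j\epsilon_j\|P_jw\|\le\frac\eta2\sqrt\lambda\,\|w\|\Big(\sum_jt_j\|P_jw\|^2\Big)^{1/2}.
$$

For $j<L$ we have $P_jY_jP_j\succeq(t_j/2)P_j$. The last block is positive semidefinite and has $t_L=\lambda$. Thus $\hat K\succeq0$ and $\sum_jt_j\|P_jw\|^2\le2w^T\hat Kw+\lambda\|w\|^2$. The inequality of arithmetic and geometric means gives

$$
|w^T(\hat K-K)w|\le\frac\eta2\big(w^T\hat Kw+\lambda\|w\|^2\big).
$$

Inserting $w^T\hat Kw\le w^TKw+|w^T(\hat K-K)w|$ and rearranging proves Eq. (8). ∎

## Appendix B: Lower bounds

Choose real unit vectors $g_1,\dots,g_n$ in the span of $|2\rangle,\dots,|\ell+1\rangle$ with $|\langle g_i|g_j\rangle|\le1/2$ for $i\ne j$. By Hoeffding's inequality, normalized random sign vectors have this property with positive probability for some $\ell=O(\log n)$. Put

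$$
\chi_i=(|0\rangle+g_i)/\sqrt2 .
$$

Any two distinct vectors among $|0\rangle,\chi_1,\dots,\chi_n$ have inner product in $[1/4,3/4]$, and all of them are orthogonal to $|1\rangle$. The states below lie in dimension $\ell+2$, so their kernels have rank at most $(\ell+2)^2$.

### Regression: Theorems 1(b) and 2(b)

We shift many hidden angles at once, in directions chosen from the labels. Each shift is hard to detect, but their effects on the posterior mean add up.

*The family.* Put $\mathcal I=\{1,\dots,\lfloor n/2\rfloor\}$ and

$$
\tau=\sigma/\sqrt n,\qquad s=28\,\varepsilon\sigma/n,\qquad b=20\sqrt n\,s=560\,\varepsilon\tau .
$$

For $\theta\in\mathbb R^n$ supported on $\mathcal I$, define

$$
\phi(x_i)=\begin{cases}\cos\theta_i\,\chi_i+\sin\theta_i\,|1\rangle,&i\in\mathcal I,\\|0\rangle,&i\notin\mathcal I,\end{cases}\qquad\phi(x_*)=\cos\tau\,|0\rangle+\sin\tau\,|1\rangle .
$$

For $i\in\mathcal I$, the unitary $U(x_i)$ is a fixed preparation of $\chi_i$ followed by a rotation through $\theta_i$ in the plane of $\chi_i$ and $|1\rangle$. The other unitaries are fixed. The family consists of all $\theta$ with $\|\theta\|_\infty\le b$. Subscripts $\theta$ and $0$ indicate the instance, and all implicit constants are absolute.

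Inserting uniform weights on the points outside $\mathcal I$ into Eq. (2) gives

$$
v_\theta\le2\sin^2\tau+2\sigma^2/n\le4\tau^2. \tag{15}
$$

Suppose that a procedure is $\varepsilon$-accurate on this family and uses at most $S$ shots.

*Step 1: the mean is almost linear in $\theta$.* Every entry of $E=A_\theta-A_0$ is $O(b^2)$, so $\|E\|_F=O(\varepsilon^2\sigma^2)$. For $i\in\mathcal I$, the $i$th entry of $k_{*,\theta}$ is $(\cos\theta_i\cos\tau/\sqrt2+\sin\theta_i\sin\tau)^2$. A Taylor expansion gives

$$
k_{*,\theta}=k_{*,0}+\zeta\theta+\varrho,\qquad\zeta=\frac{\sin2\tau}{\sqrt2},\qquad\|\varrho\|=O(\sqrt n\,b^2)=O(\varepsilon^2\sigma\tau).
$$

Here $\tau\le\zeta\le2\tau$ for $n\ge4$. Direct multiplication shows that

$$
A_\theta\big(\alpha_\theta-\alpha_0-\zeta A_0^{-1}\theta\big)=\varrho-E\alpha_0-\zeta EA_0^{-1}\theta .
$$

Equations (2) and (15) give $\|\alpha_0\|\le2\tau/\sigma$. Also $\|\theta\|=O(\varepsilon\sigma)$ and $\|A_0^{-1}\|\le\sigma^{-2}$. The right-hand side therefore has norm $O(\varepsilon^2\sigma\tau)$. Define

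$$
\beta=A_0^{-1}y,\qquad\Lambda(\theta,y)=\alpha_0^Ty+\zeta\,\theta^T\beta .
$$

For $y\sim\mathcal N(0,A_\theta)$, the difference $\mu_\theta-\Lambda(\theta,y)$ is centered with standard deviation $O(\varepsilon^2\tau)$. For small $\varepsilon_0$, its modulus is at most $\varepsilon\tau$ with probability at least $0.99$.

The relative entropy between $\mathcal N(0,A_\theta)$ and $\mathcal N(0,A_0)$ is $O(\|E\|_F^2/\sigma^4)=O(\varepsilon^4)$. By Pinsker's inequality, their total variation distance is at most $0.01$ for small $\varepsilon_0$. From now on we give the procedure labels $y\sim\mathcal N(0,A_0)$. By Eqs. (4) and (15), for every $\theta$ in the family,

$$
\Pr\big(|\hat\mu-\Lambda(\theta,y)|\le3\varepsilon\tau\big)\ge0.88. \tag{16}
$$

*Step 2: a small shift moves the mean.* Let $P$ project onto the null space of $K_0$. The covariance of $\beta$ satisfies $P/\sigma^2\preceq A_0^{-1}\preceq I/\sigma^2$. Using $\sqrt{P_{ii}}\ge P_{ii}$,

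$$
\mathbb E\sum_{i\in\mathcal I}|\beta_i|\ge\sqrt{\frac2\pi}\;\frac{|\mathcal I|-\operatorname{rank}K_0}\sigma .
$$

The sum is a $(\sqrt n/\sigma)$-Lipschitz function of a standard Gaussian vector. Its variance is at most $n/\sigma^2$ by the Gaussian Poincaré inequality. For $n\ge n_0$, the sum is therefore at least $n/(4\sigma)$ with probability at least $0.99$.

Define $\theta'_i=\theta_i+s\operatorname{sgn}\beta_i$ for $i\in\mathcal I$, and $\theta'_i=0$ otherwise. On the event just described,

$$
\Lambda(\theta',y)-\Lambda(\theta,y)\ge\tau sn/(4\sigma)=7\varepsilon\tau. \tag{17}
$$

*Step 3: the procedure must detect the shift.* For probability densities write $H(p,p')=\|\sqrt p-\sqrt{p'}\|_2$. This bounds the total variation distance. Suppose that each step of two adaptive $S$-step experiments has $H\le h$ given the same history. The affinity $1-H^2/2$ of the full records is then at least $(1-h^2/2)^S$, so the records have $H^2\le Sh^2$.

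Draw the $\theta_i$, $i\in\mathcal I$, independently of each other and of $y$ from the density $p(t)=b^{-1}\cos^2(\pi t/2b)$ on $[-b,b]$. This is the prior familiar from the van Trees inequality. It has $\|(\sqrt p)'\|_2=\pi/(2b)$, so a shift by $\pm s$ moves it by $H\le\pi s/(2b)$. Conditioning on $y$, we see that the laws of $(\theta,y)$ and $(\theta',y)$ differ in total variation by at most $\sqrt n\,\pi s/(2b)<0.08$.

By Eq. (16), the procedure run on $\theta'$ thus satisfies $|\hat\mu-\Lambda(\theta',y)|\le3\varepsilon\tau$ with probability at least $0.80$. Now consider the event

$$
\hat\mu\le\Lambda(\theta,y)+3\varepsilon\tau .
$$

It has probability at least $0.88$ when the circuits use $\theta$. By Eq. (17), it has probability at most $0.21$ when they use $\theta'$. The pair $(\theta,y)$ has the same law in both experiments. Hence, if $h$ bounds the distance $H$ between the outcomes of any single shot under $\theta$ and under $\theta'$, then

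$$
Sh^2\ge0.67^2. \tag{18}
$$

*Step 4: one shot.* The calls for $\theta$ and $\theta'$ differ by at most $s$ in operator norm. Defer all measurements to the end of the circuit. The final states of a $D$-call shot then differ by at most $Ds$ in norm, so we may take $h=Ds$. Equation (18) gives $S\ge c\,n^2/D^2\sigma^2\varepsilon^2$, which is Theorem 2(b).

An overlap test depends on $\theta$ only if it compares two distinct points, at least one of them in $\mathcal I$. Its success probability is then $a^2$, where

$$
a=G\cos\vartheta_1\cos\vartheta_2+\sin\vartheta_1\sin\vartheta_2,\qquad G\in[1/4,3/4].
$$

For small $\varepsilon_0$ we have $b+s\le\tau$, so both angles lie in $[-\tau,\tau]$ in both experiments. Each partial derivative of $a$ has modulus at most $2\tau$. The shift therefore changes $a$ by at most $4\tau s$.

For $n\ge n_0$ we have $a\in[0.2,0.8]$. On this interval the map $a\mapsto(a,\sqrt{1-a^2})$ is $(5/3)$-Lipschitz. We may thus take $h=7\tau s=196\,\varepsilon\sigma^2/n^{3/2}$. Equation (18) gives $S\ge c\,n^3/\sigma^4\varepsilon^2$, which is Theorem 1(b). ∎

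### Optimization: Theorem 4(b)

We adapt the usual hidden-arm argument [24]. Construct $\chi_1,\dots,\chi_M$ as above and put

$$
O=-\frac{|0\rangle\langle1|+|1\rangle\langle0|}{\sqrt2},\qquad\vartheta=\tfrac14\min\big\{1,\ \sigma\sqrt{M/T},\ (M/S)^{1/4}\big\}.
$$

In instance $0$, candidate $i$ has the state $\chi_i$, so $f=0$. In instance $j\ge1$, the state of candidate $j$ is replaced by $\cos\vartheta\,\chi_j+\sin\vartheta\,|1\rangle$. Its value is $-\sin\vartheta\cos\vartheta\in[-\vartheta,-\vartheta/2]$, and all other values remain zero.

Let $\mathrm{KL}_j$ be the relative entropy of the full record under instance $0$ with respect to instance $j$. An evaluation of candidate $j$ contributes at most $\vartheta^2/(2\sigma^2)$. An overlap test between $j$ and another candidate compares the Bernoulli parameters $G^2$ and $G^2\cos^2\vartheta$, with $G\in[1/4,3/4]$. Bounding relative entropy by the $\chi^2$ divergence, it contributes at most

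$$
\frac{G^4\sin^4\vartheta}{G^2\cos^2\vartheta\,(1-G^2\cos^2\vartheta)}\le2\vartheta^4 .
$$

All other observations contribute nothing. Each test involves at most two candidates, so the chain rule gives

$$
\frac1M\sum_j\mathrm{KL}_j\le\frac{T\vartheta^2}{2\sigma^2M}+\frac{4S\vartheta^4}M\le\frac18 .
$$

Let $T_j$ count the evaluations of candidate $j$. Pinsker's and Jensen's inequalities give $M^{-1}\sum_j\mathbb E_jT_j\le T/M+T/4\le3T/4$. Some instance therefore has expected regret at least $(T/4)(\vartheta/2)$, which is Eq. (13). ∎

## Appendix C: Number of landmarks for rotation encodings

Suppose that $U$ consists of fixed gates and Pauli rotations with angles $\omega_g\,\xi_{c(g)}$, where $\xi\in[0,\pi]^p$ represents the input and $c(g)$ is the coordinate used by gate $g$. Chebyshev encodings have this form with $\xi_c=\arccos x_c$. Put $W=\sum_g|\omega_g|$. We show that, for fixed $p$,

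$$
r=O\!\left(\big[W+\log(M/\lambda_0)\big]^p\log(M/\lambda_0)\right).
$$

Follow the segment from the center of the cube to $\xi$, parametrized by $t\in[0,1]$. Gate $g$ then has a generator of norm at most $\pi|\omega_g|/4$, and it occurs twice in $\psi$. The product rule gives $\|\partial_t^j\psi\|\le(\pi W/2)^j$.

Take $j=\lceil\max\{e\pi W,\tfrac12\log_2(M/\lambda_0)\}\rceil$. The Taylor polynomial of $\psi$ of degree $j-1$ in $\xi$ has error at most

$$
(\pi W/2)^j/j!\le2^{-j}\le\sqrt{\lambda_0/M}.
$$

Its coefficient vectors span a space of dimension at most $j^p$. By the Eckart–Young theorem, the eigenvalues of $K_{\mathcal X}$ after the first $j^p$ sum to at most $\lambda_0$. Every eigenvalue is at most $M$, so $r\le j^p\log_2(1+M/\lambda_0)+2$. ∎
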